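\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}

\def\M{\mathcal{M}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\acl{\mathrm{acl}}
\def\cl{\mathrm{cl}}
\def\tp{\mathrm{tp}}
\def\SU{\mathrm{SU}}
\def\Cb{\mathrm{Cb}}
\def\eq{\mathrm{eq}}
\def\a{\bar{a}}
\def\b{\bar{b}}
\def\e{\bar{e}}
\def\y{\bar{y}}

\begin{document}

\title[Measure and growth]{One-basedness and the growth of algebraic closure in measurable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elwes and Macpherson asked whether every $\omega$-categorical structure which is measurable in the sense of Macpherson and Steinhorn is one-based. We prove this whenever algebraic closure grows at most doubly exponentially in each imaginary sort. It follows that there is a gap: in such a structure, algebraic closure either grows at most exponentially, or exceeds every doubly exponential bound. We also show that a counterexample would have at least $2^{2^{cn}}$ complete $n$-types, for some $c>0$. The question remains open for structures of faster growth.
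\end{abstract}

\maketitle

\section{Introduction}

In \cite{E}, Evans shows that some of Hrushovski's $\omega$-categorical supersimple structures are not measurable in the sense of Macpherson and Steinhorn \cite{MS}. Behind this lies a question of Elwes and Macpherson (\cite{EM}, Question 2): is every $\omega$-categorical MS-measurable structure one-based? We give a positive answer for all structures in which algebraic closure grows at most doubly exponentially, and for all structures with less than doubly exponentially many types. Nothing is assumed about the language, the rank, or the way in which the structure was built.

The answer is known to be positive for stable structures, by work of Zilber \cite{Z} and Hrushovski \cite{Hr92} (see also \cite{KP}). Baldwin, Freitag and Mutchnik \cite{BFM} show that simple structures which are homogeneous in a finite relational language are one-based. The results of Evans, and the subsequent results of Marimon \cite{Mar, Mar2}, rule out particular Hrushovski constructions as counterexamples, by exploiting particular finite configurations in them.

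Suppose $\M$ is $\omega$-categorical, with domain $M$. For a sort $S$ of $\M^{\eq}$ and $n \geq 1$, let
\[ g_S(n) = \max\{ |\acl^{\eq}(A) \cap S| : A \subseteq M,\ |A| \leq n\}. \]
This is finite, by the Ryll-Nardzewski Theorem. Our main result is the following.

\begin{theorem}\label{main}
Suppose $\M$ is $\omega$-categorical and MS-measurable. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is one-based.
\item[(ii)] For each sort $S$ of $\M^{\eq}$ there is $K$ such that $g_S(n) \leq K^n$ for all $n \geq 1$.
\item[(iii)] For each sort $S$ of $\M^{\eq}$ there is $K$ such that $g_S(n) \leq 2^{K^n}$ for all $n \geq 1$.
\end{enumerate}
\end{theorem}

The content is that (iii) implies (i). This fails without the measure: the example in \cite{E} is supersimple of SU-rank 1 and is not one-based, but the closure of $n$ of its points has fewer than $8^n$ elements. Doubly exponential growth is a natural threshold, as it is the bound for $n$-generated algebras in a finitely generated variety. Our second result does not mention algebraic closure or imaginaries.

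\begin{theorem}\label{types}
Suppose $\M$ is $\omega$-categorical, MS-measurable and not one-based. Then there is $c>0$ such that, for all large $n$, there are at least $2^{2^{cn}}$ complete $n$-types over $\emptyset$.
\end{theorem}

We do not settle the question of Elwes and Macpherson in full. Theorem \ref{main} reduces it to proving a doubly exponential upper bound on algebraic closure, and we have no such bound in general.

Here is an outline of the argument. If $\M$ is not one-based, then there is a set $D$ of SU-rank 1 carrying a family of plane curves with $j \geq 2$ parameters. Distinct curves take distinct values at a generic point, an observation which goes back to the counting arguments of \cite{Z}. The measure provides a generic point at which a fixed proportion of any given finite set of curves is defined. So by adding boundedly many generic points to a set of size $t$, we can generate about $t^2$ points. Iterating this gives Theorem \ref{types}.

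For Theorem \ref{main} we need to pass from $t$ to about $t^j$, for arbitrarily large $j$, by adding a \emph{single} point. By a theorem of Toma\v{s}i\'c and Wagner \cite{TW}, which is also used in \cite{BFM}, families with arbitrarily many parameters exist. The difficulty is that the parameters of such a family must have a prescribed type, which need not be realised in our finite set. We overcome this by taking the set to be the closure $X$ of a random tuple. Given $X$, the tuple is distributed as a uniformly random basis of $X$. This is Hrushovski's unimodularity \cite{Hr92}, read as a mass transport principle in the style of \cite{AL}. A basis exchange argument then transfers statistical properties of random tuples of $D$ to tuples drawn uniformly from $X$.

The paper is organised as follows. Section \ref{Expansion} contains the background and the expansion result, Theorem \ref{expand}. We deduce Theorem \ref{types} in Section \ref{Counting}. In Section \ref{Growth} we prove Theorem \ref{main} and give some applications.

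\section{An expansion theorem for measurable structures}\label{Expansion}

\subsection{Measured pregeometries}\label{setup}

We work in $\M^{\eq}$, where $\M$ is countable and $\omega$-categorical. So a set which is invariant over finitely many parameters is definable over them, and we use this without comment. Our reference for simple theories is \cite{W}.

Recall (\cite{MS}, Definition 5.1) that $\M$ is \emph{MS-measurable} if we can assign a pair $h(X) = (\dim X, \mu(X)) \in \N \times \R^{>0}$ to each non-empty definable set $X$, subject to three conditions.
\begin{itemize}
\item For finite $X$ we have $h(X) = (0,|X|)$.
\item On a uniformly definable family, $h$ takes finitely many values, each on a $\emptyset$-definable set of parameters.
\item (Fubini) Let $X \to Y$ be a definable surjection and partition $Y$ into definable sets $Y_i$ over which the fibres have a constant value $(d_i,m_i)$. Then $\dim X$ is the maximum of the $d_i + \dim Y_i$, and $\mu(X)$ is the sum of the $m_i\mu(Y_i)$ over those $i$ attaining the maximum.
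\end{itemize}
The function $h$ extends to $\M^{\eq}$ (\cite{MS}, Proposition 5.10). Moreover $\M$ is supersimple of finite SU-rank, and independence in the sense of $\dim$ is non-forking (\cite{EM}; see \cite{Mar}, Section 2.2).

Write $\Cb(w/B)$ for the canonical base of the strong type of $w$ over $B$. Only its algebraic closure will matter. This is the smallest algebraically closed subset of $\acl(B)$ over which $w$ is independent from $B$, and it is unchanged on passing to a non-forking extension. The canonical base is algebraic over a finite part of any Morley sequence in the strong type. The structure is \emph{one-based} if we always have $\Cb(w/B) \subseteq \acl(w)$. A type over $C$ is one-based if this holds over $C$ for all tuples $w$ of its realisations.

\begin{fact}\label{geometry}
Suppose $\M$ is $\omega$-categorical and supersimple of finite SU-rank. Consider complete types $p$ of SU-rank $1$ in $\M^{\eq}$ over sets $\acl(C)$, with $C$ finite.
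\begin{enumerate}
\item[(1)] {\rm (\cite{HKP}, Corollary 4.7)} $\M$ is one-based if and only if every such $p$ is one-based.
\item[(2)] {\rm (\cite{TW}, \cite{dPK})} Suppose there is $k \in \N$ such that $\SU(\Cb(xz/B)/C) \leq k$ whenever $x,z$ realise $p$, $B \supseteq C$ and $\SU(xz/B) = 1$. Then $p$ is one-based.
\item[(3)] {\rm (\cite{dPK}, \cite{TW})} If $p$ is one-based, then the geometry of algebraic closure on its realisations is trivial, or embeds in a projective geometry over a finite field.
\end{enumerate}
\end{fact}

The hypothesis of (2) is called \emph{pseudolinearity}. It is reduced to the case $k=1$ in \cite{TW}, and that case is treated in \cite{dPK}.

\begin{notation}\label{Dnot}
Suppose $\M$ is $\omega$-categorical and MS-measurable, and let $D$ be the set of realisations of a type $p$ over $\acl(C)$ as in Fact \ref{geometry}. Unless stated otherwise, we add constants for $\acl(C)$. This preserves $\omega$-categoricity, as each sort has only finitely many strong types over $C$. Now $D$ is $\emptyset$-definable and the Independence Theorem holds over $\emptyset$.

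For finite $A \subseteq D$ let $\cl(A) = \acl(A) \cap D$. This defines a pregeometry on $D$ with $\cl(\emptyset) = \emptyset$. We call the finite sets $\cl(A)$ \emph{flats}, and put
\[ G(n) = \max\{|\cl(A)| : A \subseteq D,\ |A| \leq n\}.\]
For definable $Z \subseteq D^n$, let $\nu^n(Z) = \mu(Z)/\mu(D)^n$ if $\dim Z = n\dim D$, and $\nu^n(Z) = 0$ otherwise. Write $\nu$ for $\nu^1$.
\end{notation}

Each $\nu^n$ is an automorphism-invariant, finitely additive probability measure, and can be computed by integrating over the coordinates one at a time, in any order. By a \emph{random $n$-tuple} we mean one distributed according to $\nu^n$. All the events we consider are definable, so all the integrals are finite sums.

\begin{lemma}\label{measure}
With the above notation, the following hold.
\begin{enumerate}
\item[(1)] Suppose $Z \subseteq D^n$ is definable over the finite set $B$. Then $\nu^n(Z) > 0$ if and only if $Z$ contains a tuple which is independent over $B$. In particular, a random tuple is almost surely independent over $B$.
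\item[(2)] Suppose $F(\a,\a')$ is a real-valued function of $\tp(\a,\a')$, defined when $\a,\a'$ are ordered bases of the same flat of rank $n$. Then
\[ \int \sum_{\a'} F(\a,\a')\, d\nu^n(\a) = \int \sum_{\a} F(\a,\a')\, d\nu^n(\a').\]
\item[(3)] Suppose $q(\y,x)$ is the type of an independent tuple from $D$. Let $\b,\b'$ be independent realisations of its restriction to $\y$. Then the sets $q(\b,D)$ and $q(\b',D)$ are independent events for $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A tuple in $D^n$ has dimension $n \dim D$ over $B$ exactly when it is independent over $B$, because dimension independence is non-forking.

(2) We may assume that $F$ is the indicator function of the set $Z$ of realisations of a single type $\tp(\a,\a')$. Let $P, P'$ be the two projections of $Z$, and let $k,k'$ be the sizes of the corresponding fibres. These are finite and constant. The Fubini property gives $k\mu(P) = \mu(Z) = k'\mu(P')$. By (1), both $P$ and $P'$ have dimension $n\dim D$. So $k\nu^n(P) = k'\nu^n(P')$, as required.

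(3) This is a case of Hrushovski's probabilistic independence theorem \cite{Hr24}, and we follow the proof in (\cite{Mar}, Section 3). Let $P$ be the set of realisations of $\tp(\b)$, with its normalised measure. The level sets of $(\b,\b') \mapsto \nu(q(\b,D) \cap q(\b',D))$ are stable relations (\cite{Hr12}, Proposition 2.25). As $\tp(\b)$ is a strong type, this function takes a single value on independent pairs from $P$. That value is its average over $P \times P$, which is $\int \phi(x)^2 d\nu(x)$, where $\phi(x)$ is the measure of $\{\b \in P : q(\b,x)\}$. Since $D$ is a complete type, $\phi$ is constant. By Fubini, the constant is $\nu(q(\b,D))$.
\end{proof}

We shall also use the following form of Markov's inequality.
\begin{enumerate}
\item[$(*)$] Suppose each of finitely many events has probability at least $\pi$. Then with probability at least $\pi/2$, the proportion of them which occur is at least $\pi/2$.
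\end{enumerate}

\subsection{Families of curves}

In the next definition, we think of $z$ as the value at $x$ of a curve which depends on $\y$ and on some auxiliary parameters $\a$.

\begin{definition}\label{curve}
Let $j \geq 2$. A \emph{$j$-configuration} is a tuple $(\y,\a,x,z)$ of elements of $D$, with $\y$ of length $j$ and $x,z$ single elements, such that:
\begin{enumerate}
\item[(a)] the tuple $(\y,\a,x)$ is independent and $z \in \cl(\y\a x)$;
\item[(b)] $\y$ is algebraic over $\a$ together with $\Cb(xz/\y\a)$.
\end{enumerate}
\end{definition}

These conditions depend only on the type of the tuple. They imply that $\SU(xz/\y\a) = 1$ and that $c = \Cb(xz/\y\a)$ has rank at least $2$. Hence $x,z$ are independent, as otherwise $c \subseteq \acl(\emptyset)$. Also $z \notin \cl(\y\a)$, as otherwise $c \subseteq \acl(z)$. So $x$ and $z$ are interalgebraic over $\y\a$.

\begin{lemma}\label{separate}
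Suppose $(\y,\a,x,z)$ and $(\y',\a,x,z)$ are $j$-configurations and $x \notin \cl(\y\y'\a)$. Then $\y' \subseteq \cl(\y\a)$.
\end{lemma}

\begin{proof}
The pair $xz$ has rank $1$ over each of $\y\a$, $\y'\a$ and $\y\y'\a$. So its canonical bases over these three sets have the same algebraic closure. In particular $\Cb(xz/\y'\a) \subseteq \acl(\y\a)$. Now apply (b) to the second configuration.
\end{proof}

\begin{lemma}\label{exist}
If $D$ is not one-based, then there is a $j$-configuration for every $j \geq 2$.
\end{lemma}

\begin{proof}
By Fact \ref{geometry} (2) there are $x,z \in D$ and $B$ such that $\SU(xz/B) = 1$ and $c = \Cb(xz/B)$ has rank $k \geq j$. If $x \in \acl(c)$, then $xz$ is independent from $c$ over $x$, so $c \subseteq \acl(x)$ and $k \leq 1$. Thus $x \notin \acl(c)$ and $z \in \acl(cx)$.

Take a Morley sequence in the strong type of $xz$ over $c$, beginning with $xz$. Then $c$ is algebraic over finitely many of the later terms. Let $\b$ be a basis for the elements of $D$ occurring in these terms. We have $c \subseteq \acl(\b)$, and $xz$ is independent from $\b$ over $c$. So $(\b,x)$ is independent, $z \in \cl(\b x)$, and $\Cb(xz/\b)$ is interalgebraic with $c$.

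Let $m$ be the length of $\b$. Then $\SU(\b/c) = m-k \leq m-j$. So we can write $\b = (\y,\a)$, after reordering, where $\a$ has length $m-j$ and contains a basis of $\b$ over $c$. Then $(\y,\a,x,z)$ is a $j$-configuration.
\end{proof}

Lemma \ref{exist} gives no control over the type of $\y$. For $j=2$ we can prescribe it.

\begin{lemma}\label{pairs}
Suppose $D$ is not one-based. There is $r \in \N$ such that every independent pair $(y_1,y_2)$ from $D$ extends to a $2$-configuration $(y_1,y_2,\a,x,z)$ in which $(\a,x)$ has length $r$.
\end{lemma}

\begin{proof}
Fix a $2$-configuration $(u_1,u_2,\a_0,x_0,z_0)$ and let $\b_0 = (u_1,u_2,\a_0)$. The pairs $(x_0,z_0)$ and $(u_1,u_2)$ are each independent. By the Independence Theorem there is $u$, independent from $y_1y_2$, with
\[ (y_1,u) \equiv (x_0,z_0) \quad\mbox{and}\quad (u,y_2) \equiv (u_1,u_2).\]
Choose $\b$ with $(\b,y_1,u) \equiv (\b_0,x_0,z_0)$, independent from $y_2$ over $y_1u$. Then $(\b,y_1,y_2)$ is an independent tuple, and $y_1, u$ are interalgebraic over $\b$. Next choose $(\a_1,x,z)$ with
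\[ (u,y_2,\a_1,x,z) \equiv (u_1,u_2,\a_0,x_0,z_0),\]
independent from $y_1\b$ over $uy_2$. Put $\a = (\b,\a_1)$. The length of $\a$ does not depend on $(y_1,y_2)$.

The tuple $(\a_1,x)$ is independent over $uy_2$, and therefore over $uy_1y_2\b$. So $(y_1,y_2,\a,x)$ is independent. As $u \in \cl(y_1\b)$, we have $z \in \cl(y_1y_2\a x)$, and $xz$ has rank $1$ over both $uy_2\a_1$ and the larger set $\acl(y_1y_2\a)$. So $c = \Cb(xz/y_1y_2\a)$ is interalgebraic with $\Cb(xz/uy_2\a_1)$. It follows that $u,y_2 \in \acl(\a_1c)$. Finally, $y_1 \in \cl(u\b) \subseteq \acl(\a c)$.
\end{proof}

\subsection{Expanding a finite set}

Suppose $R \subseteq D^2 \times D^r \times D$. For $Y \subseteq D$ and $\e \in D^r$, write
\[ R(Y,\e) = \{ z : (y_1,y_2,\e,z) \in R \mbox{ for some } y_1,y_2 \in Y\}.\]

\begin{theorem}\label{expand}
Suppose $D$ is not one-based. There are $r \in \N$, $0 < \theta \leq 1$ and a $\emptyset$-definable set $R \subseteq D^2 \times D^r \times D$ such that:
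\begin{enumerate}
\item[(a)] if $(y_1,y_2,\e,z) \in R$, then $z \in \cl(y_1y_2\e)$;
\item[(b)] if $Y \subseteq D$ is finite, $|Y| \geq 1/\theta$ and $\e \in D^r$ is random, then $|R(Y,\e)| \geq \theta|Y|^2$ with probability at least $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$ from Lemma \ref{pairs}. Let $R$ be the set of $2$-configurations $(y_1,y_2,\a,x,z)$ in which $\e = (\a,x)$ has length $r$. Then (a) holds.

For an independent pair $\y$, let $Z_{\y}$ be the set of $\e$ such that $(\y,\e,z) \in R$ for some $z$. By Lemmas \ref{pairs} and \ref{measure} (1), it has positive measure. There are only finitely many types of pairs, so these measures have a lower bound $\pi>0$. Let
\[ \theta = \min\left\{ \frac{1}{2G(1)},\ \frac{\pi}{4G(2)^2} \right\}.\]

Suppose $|Y| \geq 1/\theta$. Then $Y$ contains at least $|Y|(|Y|-G(1)) \geq |Y|^2/2$ independent ordered pairs. By $(*)$, with probability at least $\pi/2$ the tuple $\e = (\a,x)$ is independent over $Y$ and lies in $Z_{\y}$ for at least $\pi|Y|^2/4$ of these pairs $\y$. Fix such an $\e$.

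If $\y,\y' \in Y^2$ give the same element $z$, then $\y' \subseteq \cl(\y\a)$ by Lemma \ref{separate}. As $\a$ is independent over $Y$, this means that $\y' \subseteq \cl(\y)$. So each $z$ comes from at most $G(2)^2$ pairs, and $|R(Y,\e)| \geq \theta|Y|^2$.
\end{proof}

\section{Counting types}\label{Counting}

Suppose $D$ is not one-based and take $r,\theta,R$ from Theorem \ref{expand}. Put $H = G(r+2)$ and $t = \lceil 2H/\theta \rceil$. Given a set $Y_0 \subseteq D$ of size $t$ and tuples $\e_1,\ldots,\e_i \in D^r$, define
\[ Y_{l+1} = R(Y_l,\e_{l+1}) \qquad (0 \leq l < i).\]
Note that $Y_i \subseteq \cl(Y_0\e_1\ldots\e_i)$.

\begin{lemma}\label{iterate}
If $\e_1,\ldots,\e_i$ are random, then $|Y_i| \geq (2H)^{2^i}$ with probability at least $\theta^i$.
\end{lemma}

\begin{proof}
We have $\theta|Y_0| \geq 2H$. Suppose $\theta|Y_l| \geq (2H)^{2^l}$. Then Theorem \ref{expand} applies to $Y_l$. So with conditional probability at least $\theta$, we have
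\[ \theta|Y_{l+1}| \geq (\theta|Y_l|)^2 \geq (2H)^{2^{l+1}}.\]
The result follows by induction, as $\theta \leq 1$.
\end{proof}

We can now prove Theorem \ref{types}. The point is that the orbits on $Y_i$ grow more slowly than $Y_i$ does.

\begin{proof}[Proof of Theorem \ref{types}]
By Fact \ref{geometry} (1) we can choose $D$ which is not one-based. In the original language of $\M$, the sets $D$ and $R$ are definable over some finite $C_1 \subseteq \acl(C)$. We use the original language for the rest of the proof.

Given $i$, choose $Y_0,\e_1,\ldots,\e_i$ with $|Y_i| \geq (2H)^{2^i}$. Let $\Gamma$ be the group of automorphisms fixing $C_1,Y_0,\e_1,\ldots,\e_i$ pointwise. Each $Y_l$ is $\Gamma$-invariant. Let $o_l$ be the largest size of a $\Gamma$-orbit on $Y_l$, so that $o_0=1$. An element of $Y_{l+1}$ arises from a pair in $Y_l^2$. This pair has at most $o_l^2$ images under $\Gamma$, and each image gives rise to at most $H$ elements. Thus $Ho_{l+1} \leq (Ho_l)^2$, and so $o_i \leq H^{2^i}$. Therefore $\Gamma$ has at least $2^{2^i}$ orbits on $Y_i$.

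There is $d$, not depending on $i$, such that every element of $D$ is the image of a $d$-tuple from $M$ under a fixed $\emptyset$-definable map, and $C_1,Y_0,\e_1,\ldots,\e_i$ are definable over a tuple $\bar m$ from $M$ of length $d(i+1)$. By the above, there are at least $2^{2^i}$ types of $d$-tuples over $\bar m$. So there are at least $2^{2^i}$ types of $d(i+2)$-tuples over $\emptyset$. The number of $n$-types is non-decreasing in $n$, so any $c < 1/d$ will do.
\end{proof}

\begin{remarks}
(1) This proof needs only the case $k=1$ of Fact \ref{geometry} (2).

(2) It also needs very little about the measure. In Theorem \ref{expand} we used that the finitely many conjugacy classes of non-forking sets $Z_{\y}$ have positive measure for an invariant Keisler measure, and that forking formulas are null for any such measure. We may average finitely many invariant measures, and for Theorem \ref{types} it is enough to find one suitable $\e$ at each step. So we obtain the following. Suppose $\M$ is $\omega$-categorical, supersimple of finite rank and not one-based, and has $2^{2^{o(n)}}$ complete $n$-types. Then there are a finite set $C$ and a formula which does not fork over $\acl(C)$, but is null for every $\acl(C)$-invariant Keisler measure. Marimon \cite{Mar2} found formulas of this kind in certain Hrushovski constructions.
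\end{remarks}

\section{MS-measurability and the growth of algebraic closure}\label{Growth}

We continue with Notation \ref{Dnot}.

\subsection{Typical flats}

In this subsection, fix $0 < \delta < 1$ and the type $q$ of an independent $m$-tuple from $D$.

\begin{definition}
An independent $n$-tuple from $D$ is \emph{bad} if some set of at least $\delta n/4$ of its entries contains no realisation of $q$. A flat of rank $n$ is \emph{typical} if the proportion of its ordered bases which are bad is at most $\delta/8$.
\end{definition}

\begin{proposition}\label{typical}
Let $\gamma>0$. For all sufficiently large $n$, the probability that the closure of a random $n$-tuple is not typical is at most $\gamma^n$.
\end{proposition}

It is important that $\gamma$ is arbitrary, as we will apply this to events of exponentially small probability. We postpone the proof to Section \ref{deferred}, and first show that a large typical flat contains many realisations of $q$.

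\begin{lemma}\label{dense}
Suppose $X$ is a typical flat of rank $n$ and size $N \geq 2^{n+1}G(\lfloor \delta n\rfloor)$. Then at least $\delta N^m/(8n^m)$ of the tuples in $X^m$ realise $q$.
\end{lemma}

\begin{proof}
For an ordered basis $\a = (a_1,\ldots,a_n)$ of $X$ and $x \in X$, let $I(\a,x)$ be the set of $i$ such that replacing $a_i$ by $x$ gives a basis. By the exchange property, $x \in \cl(\{a_i : i \in I(\a,x)\})$. So for fixed $\a$, the number of $x$ with $|I(\a,x)| \leq \delta n$ is at most $2^nG(\lfloor \delta n\rfloor) \leq N/2$. Now let $\a$ be a uniformly random ordered basis and let $x \in X$ be uniform and independent of it. The expected size of $I(\a,x)$ is at least $\delta n/2$. By symmetry between the indices,
\begin{equation}\label{accept}
\Pr(i \in I(\a,x)) \geq \delta/2 \quad \mbox{for each } i \leq n.
\end{equation}

Choose an ordered basis $\a^0$ and points $x_1,\ldots,x_n$ of $X$, all uniformly and independently. For $i = 1,\ldots,n$, obtain $\a^i$ from $\a^{i-1}$ by replacing the $i$-th entry by $x_i$ if this gives a basis, and making no change otherwise. Let $J$ be the set of $i$ at which the replacement is made. So $x_i$ is the $i$-th entry of $\a^n$ for all $i \in J$.

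We claim that each $\a^i$ is uniformly distributed. Suppose this holds for $\a^{i-1}$, and condition on its entries other than the $i$-th. Let $Q$ be the set of points which complete these to a basis. The old $i$-th entry is uniform on $Q$ and independent of $x_i$. So the new $i$-th entry takes each value in $Q$ with probability
\[ \frac{1}{N} + \Big(1 - \frac{|Q|}{N}\Big)\frac{1}{|Q|} = \frac{1}{|Q|}.\]
This proves the claim.

Thus (\ref{accept}) applies at each step, and the expected size of $J$ is at least $\delta n/2$. Hence $|J| \geq \delta n/4$ with probability at least $\delta/4$. As $X$ is typical, $\a^n$ is bad with probability at most $\delta/8$. So with probability at least $\delta/8$ there are distinct $i_1,\ldots,i_m$ such that $(x_{i_1},\ldots,x_{i_m})$ realises $q$. There are at most $n^m$ choices of indices, and for each of them the tuple is uniform on $X^m$. The result follows.
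\end{proof}

\subsection{The growth gap}

The main step is the following result about a single type of rank 1.

\begin{theorem}\label{gap}
Suppose there is $K$ such that $G(n) \leq 2^{K^n}$ for all $n \geq 1$. Then $D$ is one-based.
\end{theorem}

\begin{proof}
We may assume that $K \geq 2$ is an integer. Suppose for a contradiction that $D$ is not one-based. Let $X_n$ denote the closure of a random $n$-tuple.

\smallskip
\noindent\textit{Step 1: A first lower bound.}
Take $r,\theta,t$ as in Section \ref{Counting} and put $L = 2^{1/(2r)}$, so that $1 < L \leq 2$. The first $t$ entries of a random $n$-tuple are almost surely distinct. Use them as $Y_0$, and divide the following entries into $i = \lfloor (n-t)/r\rfloor$ blocks of length $r$. For large $n$ we have $2^i \geq L^n$, so Lemma \ref{iterate} gives
\begin{equation}\label{start}
\Pr\big(|X_n| \geq 2^{L^n}\big) \geq \theta^n .
\end{equation}
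Fix $0<\delta<1$ with $K^\delta < L$.

\smallskip
\noindent\textit{Step 2: Adding one point.}
Let $j = K+2$. By Lemma \ref{exist} there is a $j$-configuration. Let $\rho(\y,\a,x,z)$ be its type, let $q$ be the restriction of $\rho$ to $(\y,\a)$, and let $m$ be the length of $(\y,\a)$. From now on, `typical' refers to this $q$ and $\delta$. For $(\y,\a)$ realising $q$, let $\pi$ be the measure of the set of $x$ satisfying $(\exists z)\rho(\y,\a,x,z)$. This does not depend on the realisation, and $\pi>0$ by Lemma \ref{measure} (1). Put $\kappa = \delta\pi/(16\,G(m)^j)$.

Suppose $X$ is a typical flat of rank $n$ and size $N \geq 2^{n+1}G(\lfloor\delta n\rfloor)$. We claim that if $x \in D$ is random, then
\begin{equation}\label{step}
\Pr\big( |\cl(X \cup \{x\})| \geq \kappa N^j/n^m \big) \geq \pi/2.
\end{equation}
By Lemma \ref{dense} and averaging, there is $\a \in X^{m-j}$ such that
\[ W = \{\y \in X^j : (\y,\a) \mbox{ realises } q\}\]
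has at least $\delta N^j/(8n^m)$ elements. By $(*)$, with probability at least $\pi/2$ we have $x \notin X$ and $(\exists z)\rho(\y,\a,x,z)$ holds for at least $\pi|W|/2$ of the $\y \in W$. All the resulting elements $z$ lie in $\cl(X \cup\{x\})$. By Lemma \ref{separate}, each of them comes from at most $G(m)^j$ tuples $\y$. This proves (\ref{step}).

\smallskip
\noindent\textit{Step 3: Iteration.}
Let $\gamma = \min\{\theta,\pi/4\}$. Choose $n_0 \geq 1$ so large that, for all $n \geq n_0$, the inequality (\ref{start}) holds and also
\begin{equation}\label{large}
2^{L^n} \geq 2^{n+1}2^{K^{\delta n}}, \qquad \kappa\, 2^{L^n} \geq n^m, \qquad \Pr(X_n \mbox{ is not typical}) \leq (\gamma/2)^n .
\end{equation}
This is possible because $K^\delta < L$, and by Proposition \ref{typical}. Define $N_n$ for $n \geq n_0$ by
\[ N_{n_0} = 2^{L^{n_0}}, \qquad N_{n+1} = N_n^{K+1}.\]
As $L \leq K+1$, we have $N_n \geq 2^{L^n}$. We show by induction on $n \geq n_0$ that
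\[ \Pr(|X_n| \geq N_n) \geq \gamma^n.\]
For $n = n_0$ this follows from (\ref{start}). Suppose it holds for $n$. Then with probability at least $\gamma^n - (\gamma/2)^n \geq \gamma^n/2$, the flat $X_n$ is typical of rank $n$ and has size $N \geq N_n$. In this case the first inequality in (\ref{large}) shows that Step 2 applies to $X_n$. The second shows that $\kappa N^j/n^m \geq N^{j-1} \geq N_{n+1}$. So by (\ref{step}) and Fubini,
\[ \Pr(|X_{n+1}| \geq N_{n+1}) \geq \frac{\pi}{2}\cdot\frac{\gamma^n}{2} \geq \gamma^{n+1}.\]

In particular $G(n) \geq N_n$ for all $n \geq n_0$. But $\log_2 N_n = L^{n_0}(K+1)^{n-n_0}$ exceeds $K^n$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii).

Suppose (iii) holds. Let $D$ be as in Notation \ref{Dnot}, contained in the sort $S$. There is $d$ such that any $n \geq 1$ elements of $D$, together with $C$, are definable over $dn$ elements of $M$. So $G(n) \leq g_S(dn)$, and $D$ is one-based by Theorem \ref{gap}. Now (i) follows from Fact \ref{geometry} (1).

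Finally, suppose (i) holds. The deduction of (ii) is routine and does not use the measure. We work in the original language. Given $z \in S$, we first find $z_1,\ldots,z_k \in \acl(z)$ such that $\SU(z_i/z_{<i}) = 1$ for each $i$ and $z \in \acl(z_1\ldots z_k)$. Suppose $B = z_{<i}$ has been found and $z \notin \acl(B)$. Choose $B' \supseteq B$ with $\SU(z/B') = \SU(z/B) - 1$, and let $z_i$ be an imaginary interalgebraic with $\Cb(z/B')$. Then $z_i \in \acl(z)$ by one-basedness, and $\SU(z/Bz_i) = \SU(z/B')$. So $\SU(z_i/B) = 1$, by additivity of rank.

Let $A \subseteq M$ have at most $n$ elements, so $\SU(A) \leq n\,\SU(M)$. We count the realisations of $\tp(z_1\ldots z_k)$ in $\acl(A)$ one coordinate at a time. Once the first $i-1$ coordinates are chosen, the candidates for the $i$-th lie in boundedly many strong types of rank 1 over them. In each of these types they span a flat of rank at most $n\,\SU(M)$. By Fact \ref{geometry} (3), and because the closure of a point is finite, there are at most $K_i^n$ candidates, where $K_i$ depends only on $\tp(z_1\ldots z_i)$. Every realisation of $\tp(z)$ in $\acl(A)$ is determined, up to boundedly many possibilities, by one of these $k$-tuples. As $S$ contains only finitely many types, (ii) follows.
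\end{proof}

\subsection{Examples and applications}

In many cases there is no need to look at the imaginary sorts.

\begin{corollary}\label{cases}
Suppose $\M$ is $\omega$-categorical and MS-measurable. Then $\M$ is one-based in each of the following cases.
\begin{enumerate}
\item[(1)] Either $\M$ has SU-rank $1$, or every imaginary is interalgebraic with a tuple from $M$; and there is $K$ with $|\acl(A) \cap M| \leq 2^{K^{|A|}}$ for all finite, non-empty $A \subseteq M$.
\item[(2)] The first condition in (1) holds, and there are operations on $M$, not necessarily definable, with the following properties. They make $M$ an algebra in the variety generated by a finite algebra, and each finite, non-empty $A \subseteq M$ generates a subalgebra containing $\acl(A) \cap M$.
\item[(3)] $\M$ is interpretable in a structure which is homogeneous in a finite relational language.
\end{enumerate}
\end{corollary}

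\begin{proof}
(1) Suppose $\M$ has SU-rank 1. Theorem \ref{gap} shows that every non-algebraic strong type over $\emptyset$ in $M$ is one-based. A type which is analysable in one-based types is one-based \cite{W04}, so $\M$ is one-based. In the other case, each element of a sort $S$ is determined, up to boundedly many possibilities, by an interalgebraic tuple of bounded length from $M$. So $g_S$ is bounded by a polynomial in $g_M$, and Theorem \ref{main} applies.

(2) An $n$-generated algebra in the variety generated by an algebra of size $k$ is a quotient of an algebra of $n$-ary operations on a $k$-set. So it has at most $k^{k^n}$ elements, and we can use (1).

(3) The number of $n$-types of $\M$ is at most $2^{P(n)}$ for some polynomial $P$. Now apply Theorem \ref{types}.
\end{proof}

\begin{remarks}
(1) The structure $M_f$ used in \cite{E} has $f(x) = \log_8(x+1)$, so the closure of $n$ points has fewer than $8^n$ elements. It has SU-rank 1 and is not one-based. Thus Corollary \ref{cases} (1) gives a different explanation of why it is not MS-measurable, which does not depend on any particular failure of amalgamation.

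(2) Theorem \ref{gap} and Fact \ref{geometry} (3) give a gap for each individual type of rank 1 in an $\omega$-categorical MS-measurable structure. Either $G(n)$ is at most exponential, or $(\log\log G(n))/n$ is unbounded. By Theorem \ref{main}, the question of Elwes and Macpherson is exactly whether the second possibility can occur.
\end{remarks}

\subsection{Proof of Proposition \ref{typical}}\label{deferred}

We first show that a long random tuple is very unlikely to omit a given type.

\begin{lemma}\label{omit}
Let $q$ be the type of an independent $m$-tuple from $D$, and let $0<\eta<1$. For all sufficiently large $w$, the probability that no subsequence of a random $w$-tuple realises $q$ is at most $\eta^w$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$, the probability is $0$, because $D$ is a complete type. Suppose $m \geq 2$ and let $q'$ be the restriction of $q$ to the first $m-1$ variables. For $\b$ realising $q'$, put $\pi = \nu(q(\b,D))$. By Lemma \ref{measure} (1), we have $\pi>0$. Choose $s \in \N$ with $(s\pi)^{-1/2} \leq \eta/2$.

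Take $s$ disjoint blocks of length $w' = \lfloor w/(2s) \rfloor$ from the first half of the random tuple. For large $w$ we have $w' \geq w/(4s)$. Apply the inductive hypothesis to $q'$, with $(\eta/2)^{4s}$ in place of $\eta$. For large $w$, each block contains a subsequence realising $q'$, except with probability at most $(\eta/2)^w$.

Now condition on the entries in the blocks. Suppose that they are independent and that the $l$-th block has a subsequence $\b_l$ realising $q'$, for each $l \leq s$. By Lemma \ref{measure} (3), the $s$ sets $q(\b_l,D)$ are pairwise independent events of probability $\pi$. By Chebyshev's inequality, the complement of their union has measure at most $1/(s\pi)$. If no subsequence realises $q$, then the last $\lceil w/2 \rceil$ entries all lie in this complement. This has conditional probability at most $(s\pi)^{-w/2} \leq (\eta/2)^w$.

So the probability in question is at most $(s+1)(\eta/2)^w$, which is at most $\eta^w$ for large $w$.
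\end{proof}

\begin{proof}[Proof of Proposition \ref{typical}]
Let $0<\eta<1$ and $w = \lceil \delta n/4\rceil$. A bad $n$-tuple has a subsequence of length $w$ containing no realisation of $q$. There are at most $2^n$ choices for its positions. So by Lemma \ref{omit}, for large $n$ a random $n$-tuple is bad with probability at most $2^n\eta^{\delta n/4}$.

For a flat $X$ of rank $n$, let $B(X)$ be the number of its ordered bases and let $\beta(X)$ be the proportion of these which are bad. If $\a,\a'$ are ordered bases of $X$, put $F(\a,\a') = 1/B(X)$ when $\a'$ is bad, and $F(\a,\a') = 0$ otherwise. This depends only on $\tp(\a,\a')$. Summing over $\a'$ gives $\beta(X)$, and summing over $\a$ gives the indicator function of the set of bad $\a'$. Thus Lemma \ref{measure} (2) yields
\[ \int \beta(\cl(\a))\, d\nu^n(\a) = \nu^n(\{\a' : \a' \mbox{ is bad}\}) \leq 2^n\eta^{\delta n/4}.\]
By Markov's inequality, $\cl(\a)$ fails to be typical with probability at most $(8/\delta)\,2^n\eta^{\delta n/4}$. If we choose $\eta$ with $2\eta^{\delta/4} < \gamma$, then this is at most $\gamma^n$ for all large $n$.
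\end{proof}

\end{document}
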